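\documentclass{amsart}
\usepackage{amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{conjecture}{Conjecture}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[R\"osler's measures]{Absolute continuity and exact smoothness of R\"osler's measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu_x$ be the probability measure representing the Dunkl kernel of a root system in $\mathbb{R}^d$ with multiplicities $k_\alpha\ge0$, where the roots of positive multiplicity span $\mathbb{R}^d$. We prove that $(1-\Delta)^{s/2}\mu_x\in L^p$, $1\le p<\infty$, if and only if
\begin{equation*}
s+\Big(1-\frac1p\Big)\dim F<\sum_{\alpha>0,\ \alpha\not\perp x,\ \alpha\not\perp F}k_\alpha
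\end{equation*}
for every subspace $F\ne\{0\}$. The case $s=0$, $p=1$ settles the conjecture of M.~R\"osler and M.~de~Jeu [Asymptotic analysis for the Dunkl kernel, J.~Approx.\ Theory 119 (2002), 110--126] that $\mu_x$ is absolutely continuous for regular $x$. We also evaluate the asymptotic constants of the Dunkl kernel, a second problem posed in their paper.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $R$ is a reduced root system in $V=\mathbb{R}^d$, not necessarily crystallographic, normalized by $|\alpha|^2=2$. We write $\alpha(\xi)=\la\alpha,\xi\ra$. The reflections $\sigma_\alpha$ generate a group $W$, and $\CC$ is the open chamber of a positive system $R_+$. A point is regular if no root vanishes at it. Given $W$-invariant multiplicities $k_\alpha\ge0$, we set
$$
\gamma=\sum_{\alpha\in R_+}k_\alpha,\qquad w(\lambda)=\prod_{\alpha\in R_+}|\alpha(\lambda)|^{2k_\alpha},\qquad c_k=\int_Ve^{-|\lambda|^2/2}w(\lambda)\,d\lambda .
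$$

Poisson's integral expresses a Bessel function as the Fourier transform of a positive density. Its counterpart in several variables concerns the Dunkl kernel $E(x,\lambda)$, the unique analytic solution $f(\lambda)$ of
\begin{equation}\label{dunkl}
\partial_\xi f(\lambda)+\sum_{\alpha\in R_+}k_\alpha\,\alpha(\xi)\,\frac{f(\lambda)-f(\sigma_\alpha\lambda)}{\alpha(\lambda)}=\la x,\xi\ra f(\lambda),\quad\xi\in V,\qquad f(0)=1 .
\end{equation}
It is entire, and $E(gx,g\lambda)=E(x,\lambda)$ for $g\in W$. M.~R\"osler \cite{ros} proved that
$$
E(x,\lambda)=\int_Ve^{\la z,\lambda\ra}\,d\mu_x(z),
$$
where $\mu_x$ is a probability measure on the convex hull of $Wx$. These measures also represent Dunkl's intertwining operator. For $d=1$ and $k>0$ one has $E(x,\lambda)=\mathcal{E}_k(x\lambda)$ with
\begin{equation}\label{rankone}
\mathcal{E}_k(v)=\frac{\Gamma(k+1/2)}{\sqrt\pi\,\Gamma(k)}\int_{-1}^1e^{tv}(1-t)^{k-1}(1+t)^k\,dt .
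\end{equation}

M.~R\"osler and M.~de~Jeu \cite{rdj} showed that $\mu_x$ has no atoms if $x$ is regular and $\gamma>0$. They conjectured that \emph{$\mu_x$ is absolutely continuous for every regular $x$, provided the roots with $k_\alpha>0$ span $V$}. Their main tool was the existence of the limits
\begin{equation}\label{vg}
v_g=\lim\sqrt{w(x)w(\lambda)}\;e^{-i\la x,\lambda\ra}E(x,i\lambda),\qquad x\in g\CC,\quad g\in W,
\end{equation}
as $\lambda\to\infty$ in a cone $\{\alpha(\lambda)>\epsilon|\lambda|,\ \alpha\in R_+\}$. They found $v_e=e^{-\pi i\gamma/2}c_k/c_0$ and left the determination of the other $v_g$ as an open problem.

Explicit integral formulas exist in special cases, for instance for the group $S_3$ \cite{dunkl3} and, after averaging over $W$, in type $A$ \cite{saw}. The analogue of the conjecture for spherical functions of semisimple groups is classical \cite{fjr}. A general proof was announced in \cite{tri}, but later work treats the conjecture as open, and we make no use of that paper. The best general result known to us is due to L.~Langen \cite{lan}. He bounded $\sqrt{w(\lambda)}\,|E(x,i\lambda)|$ up to the walls for regular $x$ and deduced the conjecture for $k>1/2$. Related bounds on the kernel appear in \cite{clww}.

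We remove the restrictions on $k$ and $x$, and determine which Sobolev spaces contain $\mu_x$. For a subspace $F\subset V$ put
$$
\kappa_x(F)=\sum_{\alpha\in R_+,\ \alpha\not\perp x,\ \alpha\not\perp F}k_\alpha .
$$

\begin{theorem}\label{thsob}
Suppose that the roots with $k_\alpha>0$ span $V$. Let $x\in V$, $s\in\mathbb{R}$ and $1\le p<\infty$. Then $(1-\Delta)^{s/2}\mu_x\in L^p(V)$ if and only if
\begin{equation}\label{cond}
s+\Big(1-\frac1p\Big)\dim F<\kappa_x(F)\quad\text{for all subspaces }F\ne\{0\}.
\end{equation}
Moreover, $(1-\Delta)^{s/2}\mu_x$ is a continuous function if and only if \eqref{cond} holds with $p=\infty$.
\end{theorem}

\begin{theorem}\label{thac}
For arbitrary $k\ge0$ and $x\in V$, let $V_x$ be the span of the roots with $k_\alpha\alpha(x)\ne0$. Then $\mu_x$ is absolutely continuous with respect to Lebesgue measure on $x+V_x$, and its density is $C^\infty$ outside finitely many hyperplanes of this affine space. In particular, the conjecture of R\"osler and de~Jeu is true.

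If $W$ acts irreducibly on $V$, $x$ is regular and $\gamma>0$, then the density belongs to $L^p$, $1\le p<\infty$, if and only if $\gamma>d(1-1/p)$. It is continuous on $V$ if and only if $\gamma>d$.
\end{theorem}

\begin{theorem}\label{thv}
For $x\in g\CC$ the limit \eqref{vg} exists under the sole condition that $\alpha(\lambda)\to+\infty$ for all $\alpha\in R_+$, and
$$
v_g=\frac{c_k}{c_0}\,\exp\Big(-\frac{\pi i}{2}\sum_{\alpha\in R_+}k_\alpha\sgn\alpha(x)\Big).
$$
\end{theorem}

For example, for $S_n$ and regular $x$ the density is square integrable exactly when $k>1/n$, and continuous exactly when $k>2/n$. So for small $k$ the conjecture cannot be obtained from a bound on $|E|$ and Plancherel's theorem.

C.~McSwiggen and S.~Sahi \cite{ms} recently represented the Opdam--Cherednik kernel, the trigonometric analogue of $E$, by a positive measure. Our proof uses a differential system in $\lambda$ which is not available for that kernel, but we expect the same answer.

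\begin{conjecture}
Theorem \ref{thsob} holds for the representing measures of the Opdam--Cherednik kernel.
\end{conjecture}

The method comes from I.~Krasikov's bound on Jacobi polynomials \cite{kras}. He multiplies the solution by a damping factor, chosen so that the derivative of Sonin's envelope is controlled independently of the large parameter. This reduces the estimate to a region where the solution is understood. He also transports a positive quadratic form from point to point by a two-sided differential inequality. We apply both devices to the vector $(E(y,i\lambda))_{y\in Wx}$, whose differential system goes back to de~Jeu \cite{dj}.

In higher rank no single damping factor will do, since waves of different frequencies may decay at different rates, and they merge near the walls. In section \ref{secson} we therefore split the vector into exact solutions, one for each group of merged waves, and show that their damped Sonin's functions are almost decreasing along rays. In section \ref{secosc} we prove that the amplitudes of these solutions vary slowly and do not vanish. The first property gives the sufficiency of \eqref{cond}, and the two together give its necessity. This is done in section \ref{secproof}.

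\section{Almost monotonicity of Sonin's function}\label{secson}
Roots of multiplicity zero do not enter \eqref{dunkl} and may be discarded. Until the end of the proof of Theorem \ref{thsob} we assume that all $k_\alpha>0$ and that $R$ spans $V$. The point $x$ is fixed and may be singular. Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $R,k,x$ and on the exponents and orders of differentiation involved, but not on $\lambda$ unless we say so.

Let $\alpha_1,\dots,\alpha_d$ be the simple roots and $\omega_1,\dots,\omega_d$ the dual basis. We use the coordinates $\lambda_j=\alpha_j(\lambda)$, so that $\partial_j=\partial_{\omega_j}$. For $I\subset[d]=\{1,\dots,d\}$ let $R_I$ and $W_I$ be the subsystem and the subgroup generated by the $\alpha_j$ with $j\in I$. Put
$$
F_I=\operatorname{span}\{\omega_j:j\notin I\},\qquad\eta_I=\sum_{j\notin I}\omega_j,\qquad a_I(\lambda)=\min_{j\notin I}\lambda_j\quad(I\ne[d]).
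$$
The group $W_I$ fixes $F_I$ pointwise and permutes $R_+\setminus R_I$. Moreover,
\begin{equation}\label{rootlow}
\alpha(\lambda)\ge\alpha(\eta_I)\,a_I(\lambda)>0,\qquad\alpha\in R_+\setminus R_I,\quad\lambda\in\CC .
\end{equation}

Let $Y=Wx$. The group $W$ acts on $\mathbb{C}^Y$ by permuting the orthonormal basis $(e_y)$. For $C\subset Y$ let $1_C$ be the coordinate projection onto $\mathbb{C}^C$. By \eqref{dunkl}, the vector $\Phi(\lambda)=(E(y,i\lambda))_{y\in Y}$ satisfies
\begin{equation}\label{sys}
\partial_\xi\Phi=(i\Lambda_\xi-L_\xi)\Phi,
\end{equation}
where
$$
\Lambda_\xi e_y=\la y,\xi\ra e_y,\qquad L_\xi(\lambda)=\sum_{\alpha\in R_+}k_\alpha\frac{\alpha(\xi)}{\alpha(\lambda)}\,(1-\sigma_\alpha).
$$
Only roots with $\alpha(\omega_j)>0$ occur in $L_{\omega_j}$, and hence
\begin{equation}\label{Lder}
\|\partial^\beta L_{\omega_j}(\lambda)\|\lesssim\lambda_j^{-1-|\beta|},\qquad\lambda\in\CC .
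\end{equation}

For $d=1$ and $x\ne0$ one finds $|\Phi|^2=2(f^2+f'^2/x^2)$, where $f=\operatorname{Re}E(x,i\,\cdot)$ is a normalized Bessel function. Thus $|\Phi|^2$ is the natural Sonin's function of \eqref{sys}. Any solution $\Psi$ of \eqref{sys} on $\CC$ satisfies
\begin{equation}\label{sonder}
\partial_\xi|\Psi|^2=-2\la L_\xi\Psi,\Psi\ra ,
\end{equation}
an identity free of the oscillatory term $\Lambda_\xi$. For $\xi\in\overline{\CC}$ we have $0\le L_\xi\le\partial_\xi\log w$ as Hermitian matrices, so
\begin{equation}\label{twoside}
\frac{w(\lambda)}{w(\lambda+\xi)}\,|\Psi(\lambda)|\le|\Psi(\lambda+\xi)|\le|\Psi(\lambda)|,\qquad\lambda\in\CC,\quad\xi\in\overline{\CC}.
\end{equation}

The following lemma, proved at the end of this section, splits $\Phi$ into pieces.

\begin{lemma}\label{lproj}
There are smooth matrix functions $\Pi^C$ on $\CC$, $C\subset Y$, such that:
\begin{itemize}
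\item[(i)] $\Pi^C=\sum_{y\in C}\Pi^{\{y\}}$, \ $\Pi^C\Pi^D=\Pi^{C\cap D}$ and $\Pi^Y=1$;
\item[(ii)] $\partial_\xi\Pi^C=[i\Lambda_\xi-L_\xi,\Pi^C]$, so $\Pi^C$ maps solutions of \eqref{sys} to solutions;
\item[(iii)] if $I\ne[d]$, $W_IC=C$, $a_I(\lambda)\ge1$, and $\lambda_j\ge1$ whenever $\beta_j>0$, then
$$
\|\partial^\beta(\Pi^C-1_C)(\lambda)\|\lesssim a_I(\lambda)^{-1-|\beta|}.
$$
\end{itemize}
\end{lemma}

We cover the chamber by the regions
$$
\CC_I=\{\lambda\in\CC:\ \lambda_j\le2\text{ for }j\in I,\quad\lambda_j\ge1\text{ for }j\notin I\}.
$$
For $y\in Y$ define a solution, a damping factor and a damped Sonin's function by
$$
\Phi^{I,y}=\Pi^{W_Iy}\Phi,\qquad\delta_{I,y}(\lambda)=\prod_{\alpha\in R_+\setminus R_I,\ \alpha(y)\ne0}\alpha(\lambda)^{k_\alpha},\qquad S_{I,y}=\delta_{I,y}^2\,|\Phi^{I,y}|^2 .
$$
The factor $\delta_{I,y}$ is homogeneous of degree $\kappa_y(F_I)$. On $\CC_I$ the matrix $\Pi^{W_Iy}$ is bounded, and by \eqref{rootlow}
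\begin{equation}\label{defm}
\delta_{I,y}(\lambda)\asymp m_y(\lambda):=\prod_{\alpha\in R_+,\ \alpha(y)\ne0}(1+\alpha(\lambda))^{k_\alpha},\qquad\lambda\in\CC_I .
\end{equation}

\begin{lemma}\label{lson}
For all $I\subset[d]$, $y\in Y$ and $\lambda\in\CC_I$,
$$
\limsup_{t\to\infty}S_{\emptyset,y}(t\lambda)\lesssim S_{I,y}(\lambda)\lesssim1 .
$$
\end{lemma}

\begin{proof}
We first show that for every $J\subset[d]$,
\begin{equation}\label{mono}
S_{J,y}(t''\lambda)\lesssim S_{J,y}(t'\lambda),\quad\text{provided }t\lambda\in\CC_J\text{ for }t'\le t\le t''.
\end{equation}
For $J=[d]$ we have $S_{J,y}=|\Phi|^2$, and \eqref{twoside} applies. Otherwise put $C=W_Jy$, $\Psi=\Phi^{J,y}(t\lambda)$ and $f=1_C\Psi$. As $\Psi=\Pi^C\Psi$, Lemma \ref{lproj}(iii) gives $|\Psi-f|\lesssim|\Psi|/a_J(t\lambda)$.

Let $\alpha\in R_+\setminus R_J$, $u\in C$ and $\alpha(u)\ne0$. Then $\sigma_\alpha u\notin C$, because $\la\cdot,\eta_J\ra$ is constant on $C$, while $\la u-\sigma_\alpha u,\eta_J\ra=\alpha(u)\alpha(\eta_J)\ne0$. Dropping the nonnegative terms with $\alpha\in R_J$, we get
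$$
\sum_{\alpha\in R_+}k_\alpha\la(1-\sigma_\alpha)f,f\ra\ge\sum_{u\in C}\kappa_u(F_J)|f_u|^2=\kappa_y(F_J)|f|^2 .
$$
By \eqref{sonder} with $\xi=t\lambda$, this compensates the growth of the damping factor, and
$$
t\,\frac{d}{dt}S_{J,y}(t\lambda)\le\frac{c}{t\,a_J(\lambda)}\,S_{J,y}(t\lambda).
$$
Since $t'a_J(\lambda)\ge1$, integration yields \eqref{mono} with the constant $e^c$.

Now set $t_j=1/\lambda_j\le1$ for $j\notin I$, and $t_j=2/\lambda_j\ge1$ for $j\in I$. Let $t$ increase from $0$ to $\infty$. Start with $J=[d]$ and remove $j$ from $J$ at time $t_j$, taking indices outside $I$ first in case of a tie. Then $t\lambda\in\CC_J$ at all times, the set $J=I$ occurs at $t=1$, and finally $J=\emptyset$. When $J$ is replaced by $J'\subset J$ we have $\Phi^{J',y}=\Pi^{W_{J'}y}\Phi^{J,y}$, so $S_{J',y}\lesssim S_{J,y}$ at that point by \eqref{defm}. Between the removals \eqref{mono} applies. There are $d$ removals, and initially $S_{[d],y}=|\Phi|^2\le|Y|$. Both inequalities follow.
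\end{proof}

To prove Lemma \ref{lproj} we start with formal projections. Their construction is standard in the theory of singular perturbations and in adiabatic theory \cite{was,nen}. What matters here is that they have no poles on the walls of $R_I$. Write $\DD_\xi P=\partial_\xi P+[L_\xi,P]$.

\begin{lemma}\label{lformal}
For each $C\subset Y$ there is a unique formal series $P^C=\sum_{n\ge0}\varepsilon^nP_n^C$, whose coefficients are rational matrix functions of $\lambda$, such that
\begin{equation}\label{rec}
P_0^C=1_C,\qquad(P^C)^2=P^C,\qquad i[\Lambda_\xi,P^C_{n+1}]=\DD_\xi P_n^C\quad(\xi\in V).
\end{equation}
These series satisfy the identities of Lemma \ref{lproj}\,{\rm(i)}. If $I\ne[d]$ and $W_IC=C$, then on $\CC$
\begin{equation}\label{Pbound}
\|\partial^\beta P_n^C\|\lesssim a_I^{-n-|\beta|},\qquad\|\partial^\beta\DD_\xi P_n^C\|\lesssim|\xi|\,a_I^{-n-1-|\beta|}.
\end{equation}
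\end{lemma}

\begin{proof}
The operators $\nabla_\xi=\varepsilon\partial_\xi-i\Lambda_\xi+\varepsilon L_\xi$ commute. Indeed, both $\partial_\xi L_\eta$ and
$$
[L_\xi,\Lambda_\eta]=\sum_{\alpha\in R_+}k_\alpha\frac{\alpha(\xi)\alpha(\eta)}{\alpha(\lambda)}\,\Lambda_\alpha\sigma_\alpha
$$
are symmetric in $\xi,\eta$. The remaining relation $[L_\xi,L_\eta]=0$ is Dunkl's identity \cite[Section~1]{dunkl},
$$
\sum_{\alpha,\alpha'\in R_+}k_\alpha k_{\alpha'}\,\frac{\alpha(\xi)\alpha'(\eta)-\alpha(\eta)\alpha'(\xi)}{\alpha(\lambda)\alpha'(\lambda)}\;\sigma_\alpha\sigma_{\alpha'}=0 .
$$

Fix $\zeta\in V$ such that the numbers $\la y,\zeta\ra$, $y\in Y$, are distinct. We look for $G=\sum\varepsilon^nG_n$ and a diagonal $Z=\sum\varepsilon^nZ_n$, with $G_0=1$ and $Z_0=i\Lambda_\zeta$, such that $G^{-1}\nabla_\zeta G=\varepsilon\partial_\zeta-Z$. This means that for $n\ge1$
$$
i[\Lambda_\zeta,G_n]-Z_n=\partial_\zeta G_{n-1}+L_\zeta G_{n-1}+\sum_{j=1}^{n-1}G_jZ_{n-j},
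$$
which is solved recursively with off-diagonal $G_n$. For any $\xi$ write $G^{-1}\nabla_\xi G=\varepsilon\partial_\xi-Z^\xi$. By commutativity, the off-diagonal part $B$ of $Z^\xi$ satisfies $[Z,B]=\varepsilon\partial_\zeta B$. A lowest nonzero coefficient of $B$ would commute with $\Lambda_\zeta$, which is impossible, so $B=0$. Hence $P^C=G1_CG^{-1}$ commutes with all $\nabla_\xi$. This gives \eqref{rec} and the identities (i).

Conversely, omitting the superscript $C$, \eqref{rec} implies
\begin{equation}\label{entries}
(P_{n+1})_{yu}=\frac{(\DD_\zeta P_n)_{yu}}{i\la y-u,\zeta\ra}\quad(y\ne u),\qquad(P_{n+1})_{yy}=\pm\sum_{j=1}^n(P_jP_{n+1-j})_{yy},
\end{equation}
with the minus sign exactly when $y\in C$. This proves uniqueness. Since $g\Lambda_\xi g^{-1}=\Lambda_{g\xi}$ and $gL_\xi(\lambda)g^{-1}=L_{g\xi}(g\lambda)$, uniqueness gives
\begin{equation}\label{equiv}
P_n^{gC}(g\lambda)=gP_n^C(\lambda)g^{-1},\qquad g\in W .
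\end{equation}

Now let $W_IC=C$, and consider the convex $W_I$-invariant domains
$$
\Omega_a=\{z\in\mathbb{C}^d:\ \operatorname{Re}\alpha(z)>a\text{ for all }\alpha\in R_+\setminus R_I\}.
$$
We claim that $P_n$ is holomorphic on $\Omega_0$ and is $O(a^{-n})$ on $\Omega_a$, uniformly in $a>0$. This is clear for $n=0$; assume it up to $n$. The $a/4$-neighbourhood of $\Omega_a$ lies in $\Omega_{a/2}$, so by Cauchy's inequalities the first derivatives of $P_n$ are $O(a^{-n-1})$ on $\Omega_a$. The terms of $[L_\xi,P_n]$ with $\alpha\notin R_I$ are holomorphic and $O(|\xi|a^{-n-1})$ there. For $\alpha\in R_I$, \eqref{equiv} gives
$$
\frac{[1-\sigma_\alpha,P_n(z)]}{\alpha(z)}=\frac{P_n(z)-P_n(\sigma_\alpha z)}{\alpha(z)}\,\sigma_\alpha=\int_0^1(\partial_\alpha P_n)\big(z-t\alpha(z)\alpha\big)\,dt\;\sigma_\alpha ,
$$
and the segment of integration stays in $\Omega_a$. Thus $\DD_\xi P_n$ is holomorphic on $\Omega_0$ and is $O(|\xi|a^{-n-1})$ on $\Omega_a$. By \eqref{entries} the claim holds for $n+1$. Finally, \eqref{rootlow} and Cauchy's inequalities give \eqref{Pbound}.
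\end{proof}

\begin{proof}[Proof of Lemma \ref{lproj}]
Since the $\nabla_\xi$ commute for $\varepsilon=1$, the system \eqref{sys} has a fundamental matrix $U$ on $\CC$. By \eqref{twoside}, for $\xi\in\overline\CC$ conjugation by $U(\lambda)U(\lambda+\xi)^{-1}$ multiplies the norm of a matrix by at most $w(\lambda+\xi)/w(\lambda)$. Take an integer $N>2\gamma$ and put
$$
Q^C=\sum_{n=0}^NP_n^C,\qquad X^C=U^{-1}Q^CU .
$$
By \eqref{rec},
\begin{equation}\label{defect}
\partial_\xi Q^C=[i\Lambda_\xi-L_\xi,Q^C]+\DD_\xi P_N^C,\qquad\partial_\xi X^C=U^{-1}(\DD_\xi P_N^C)U .
\end{equation}

Let $I\ne[d]$ and $W_IC=C$; the choice $I=\emptyset$ is always allowed. Fix $\lambda,\lambda'\in\CC$, on which the constants in this paragraph may depend, and choose $\lambda^0\in\CC$ with $\lambda,\lambda'\in\lambda^0+\overline\CC$. For $\tau\ge1$, the segment joining $\lambda+\tau\eta_I$ to $\lambda'+\tau\eta_\emptyset$ lies in $\lambda^0+\overline\CC$ and has length $O(\tau)$. On it $a_I\ge\tau$ and $\|U\|\,\|U^{-1}\|=O(\tau^{2\gamma})$, so the gradient of $X^C$ is $O(\tau^{2\gamma-N-1})$. Consequently the limit
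$$
X^C_\infty=\lim_{\tau\to\infty}X^C(\lambda+\tau\eta_I)
$$
exists and depends neither on $\lambda$ nor on $I$. By \eqref{Pbound} it does not depend on $N>2\gamma$ either. Define $\Pi^C=UX^C_\infty U^{-1}$. Then (ii) is immediate. Property (i) follows from the formal identities, because $Q^CQ^D-Q^{C\cap D}=O(a_\emptyset^{-N-1})$ for $a_\emptyset\ge1$.

For (iii) put $a=a_I(\lambda)$ and $H=\Pi^C-Q^C$. By \eqref{rootlow} we have $w(\lambda+\tau\eta_I)\le(1+\tau/a)^{2\gamma}w(\lambda)$. Integrating \eqref{defect} along the half-line $\lambda+\tau\eta_I$, we obtain, now uniformly in $\lambda$,
$$
\|H(\lambda)\|\lesssim\int_0^\infty(1+\tau/a)^{2\gamma}(a+\tau)^{-N-1}\,d\tau\lesssim a^{-N}.
$$
Also $\partial_jH=[i\Lambda_{\omega_j}-L_{\omega_j},H]-\DD_{\omega_j}P_N^C$. By \eqref{Lder}, \eqref{Pbound} and induction on $|\beta|$, it follows that $\|\partial^\beta H\|\lesssim a^{-N}$ under the hypotheses of (iii). It remains to take $N>|\beta|$ and to apply \eqref{Pbound} to $Q^C-1_C$.
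\end{proof}

\section{Amplitudes of the oscillations}\label{secosc}
We first show that $\Phi^{I,y}$ is a plane wave times an amplitude which varies slowly in each large coordinate, on the scale of that coordinate.

\begin{lemma}\label{lsymb}
If $\lambda\in\CC_I$ and $\beta_j=0$ for $j\in I$, then
$$
\big|\partial^\beta\big(e^{-i\la y,\lambda\ra}\Phi^{I,y}(\lambda)\big)\big|\lesssim\frac1{m_y(\lambda)}\prod_{j\notin I}\lambda_j^{-\beta_j}.
$$
\end{lemma}

\begin{proof}
Put $A=e^{-i\la y,\lambda\ra}\Phi^{I,y}$. For $\beta=0$ the claim follows from Lemma \ref{lson} and \eqref{defm}. Otherwise, among the indices with $\beta_j>0$ choose one for which $\lambda_j$ is largest at the given point. Let $J=[d]\setminus\{j\}$ and $D=W_Jy$. As $D\supset W_Iy$, we have $A=\Pi^DA$. As $W_J$ fixes $\omega_j$, we have $(\Lambda_{\omega_j}-\la y,\omega_j\ra)1_D=0$. Hence $\partial_jA=MA$, where
$$
M=i\big(\Lambda_{\omega_j}-\la y,\omega_j\ra\big)(\Pi^D-1_D)-L_{\omega_j}.
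$$
Since $a_J(\lambda)=\lambda_j$, Lemma \ref{lproj}(iii), \eqref{Lder} and the choice of $j$ give
$$
\|\partial^{\beta'}M\|\lesssim\lambda_j^{-1-|\beta'|}\le\lambda_j^{-1}\prod_l\lambda_l^{-\beta'_l},\qquad\beta'\le\beta .
$$
Now apply the remaining derivatives to $MA$, and use the Leibniz rule and induction on $|\beta|$.
\end{proof}

Next we find the amplitudes far from all walls.

\begin{lemma}\label{ljost}
There are constants $b_y$, $y\in Y$, not all zero, such that for $\lambda\in\CC$ with $a=a_\emptyset(\lambda)$ large enough,
\begin{equation}\label{jost}
\delta_{\emptyset,y}(\lambda)\,\Phi^{\emptyset,y}(\lambda)=b_y\,e^{i\la y,\lambda\ra}\big(e_y+O(1/a)\big).
\end{equation}
\end{lemma}

\begin{proof}
If the solution $\Psi=\Phi^{\emptyset,y}$ is identically zero, take $b_y=0$. This cannot happen for all $y$, since these solutions add up to $\Phi$. Otherwise $\Psi$ vanishes nowhere on $\CC$, and Lemma \ref{lproj}(iii) gives $\Psi=\Psi_y\,(e_y+O(1/a))$ for large $a$. By the $y$-th equation of \eqref{sys}, the function $q=\delta_{\emptyset,y}\,e^{-i\la y,\lambda\ra}\Psi_y$ satisfies
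$$
\frac{\partial_\xi q}{q}=\sum_{\alpha\in R_+,\ \alpha(y)\ne0}k_\alpha\frac{\alpha(\xi)}{\alpha(\lambda)}\,\frac{\Psi_{\sigma_\alpha y}}{\Psi_y}=O\Big(\frac1a\sum_{\alpha\in R_+}\frac{|\alpha(\xi)|}{\alpha(\lambda)}\Big).
$$
Integrating along the ray, we see that $q(t\lambda)$ tends to a limit $b_y\ne0$ and that $q(\lambda)=b_y(1+O(1/a))$. For fixed $\lambda,\lambda'\in\CC$, the variation of $\log q$ on the segment from $t\lambda$ to $t\lambda'$ tends to zero as $t\to\infty$. So $b_y$ does not depend on $\lambda$.
\end{proof}

\begin{lemma}\label{lphase}
There is a constant $b\ne0$ such that
\begin{equation}\label{phase}
b_y=b\,\exp\Big(-\frac{\pi i}2\sum_{\alpha\in R_+}k_\alpha\sgn\alpha(y)\Big),\qquad y\in Y .
\end{equation}
Consequently,
\begin{equation}\label{lower}
|\Phi(\lambda)|\gtrsim1/m_y(\lambda),\qquad\lambda\in\CC,\quad y\in Y .
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha=\alpha_j$ be a simple root with $\alpha(y)=2\theta>0$, and put $y'=\sigma_\alpha y$, $k=k_\alpha$. The simple reflections generate $W$, and $\sigma_\alpha$ permutes $R_+\setminus\{\alpha\}$. So for \eqref{phase} it suffices to show that $b_{y'}=e^{\pi ik}b_y$.

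Take $I=\{j\}$, so that $\Phi^{I,y}=\Phi^{\emptyset,y}+\Phi^{\emptyset,y'}$. For $u>0$ and large $\tau$ define
$$
f^\tau(u)=\delta_{I,y}(\tau\eta_I)\,e^{-i\tau\la y,\eta_I\ra}\,\Phi^{I,y}\big(\tau\eta_I+\tfrac u2\alpha\big).
$$
The scalar factor in front is the same for $y$ and $y'$. (If $d=1$, then $\eta_I=0$ and $f^\tau$ does not depend on $\tau$.) By Lemma \ref{lson}, the functions $f^\tau$ are uniformly bounded on $(0,2]$. For $u$ in any bounded interval,
$$
\frac{df^\tau}{du}=\Big(i\Lambda_{\alpha/2}-\frac ku(1-\sigma_\alpha)+O(1/\tau)\Big)f^\tau .
$$
Hence, along a sequence $\tau\to\infty$, they converge locally uniformly on $(0,\infty)$ to a solution $f$ of the limiting equation which is bounded near $0$. By Lemma \ref{lproj}(iii), $f$ takes values in the span of $e_y$ and $e_{y'}$.

The Wronskian of this $2\times2$ system is a nonzero multiple of $u^{-2k}$, so any two solutions bounded near $0$ are proportional. Therefore $f$ is a multiple of $\mathcal{E}_k(i\theta u)e_y+\mathcal{E}_k(-i\theta u)e_{y'}$. The endpoint $t=1$ in \eqref{rankone} gives the classical asymptotics (see \cite[Section~2]{rdj})
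$$
\mathcal{E}_k(\pm iv)\sim\frac{\Gamma(2k+1)}{2^k\,\Gamma(k+1)}\;v^{-k}e^{\pm i(v-\pi k/2)},\qquad v\to+\infty .
$$
On the other hand, letting $\tau\to\infty$ in \eqref{jost} we get, for large $u$,
$$
u^kf(u)=b_ye^{i\theta u}e_y+b_{y'}e^{-i\theta u}e_{y'}+O(1/u).
$$
Comparison gives $b_{y'}=e^{\pi ik}b_y$. This proves \eqref{phase}, and $b\ne0$ by Lemma \ref{ljost}.

Finally, $S_{\emptyset,y}(t\lambda)\to|b|^2$ by \eqref{jost}. So on $\CC_I$ Lemma \ref{lson} and \eqref{defm} yield $|\Phi|\gtrsim|\Phi^{I,y}|\gtrsim1/m_y$.
\end{proof}

\begin{remark}
Lemma \ref{lson} also gives $|\Phi|\lesssim\sum_y1/m_y$. Majorants of this form were found for spherical functions by Duistermaat, Kolk and Varadarajan \cite{dkv}, and for regular $x$ this is essentially the bound of \cite{lan}. It is the estimate of the derivatives in Lemma \ref{lsymb} that takes us below $L^2$.
\end{remark}

\section{Proof of Theorems \ref{thsob}, \ref{thac} and \ref{thv}}\label{secproof}
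Choose a smooth nonincreasing function $\chi_0$ on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\chi_l(t)=\chi_0(2^{-l}t)-\chi_0(2^{1-l}t)$ for $l\ge1$. For $n\in\mathbb{Z}_{\ge0}^d$ let
$$
\chi_n(\lambda)=\prod_j\chi_{n_j}(\lambda_j),\qquad n^*=\max_jn_j,\qquad F^l=\operatorname{span}\{\omega_j:n_j\ge l\}.
$$
The $\chi_n$ form a partition of unity on $\CC$. With $\la\lambda\ra=(1+|\lambda|^2)^{1/2}$, define
$$
h_{n,s}(z)=(2\pi)^{-d}\int_\CC\chi_n(\lambda)\,\la\lambda\ra^s\,\Phi(\lambda)\,e^{-i\la z,\lambda\ra}\,d\lambda .
$$

\begin{lemma}\label{lbox}
For $s\in\mathbb{R}$ and $1\le p\le\infty$ we have, uniformly in $n$,
$$
\big\|\la z\ra^{-d-1}h_{n,s}\big\|_p\lesssim\sum_{y\in Y}\ \prod_{l=1}^{n^*}2^{\,s+(1-1/p)\dim F^l-\kappa_y(F^l)}.
$$
\end{lemma}

\begin{proof}
Let $I=\{j:n_j=0\}$. The part of $\CC$ where $\chi_n\ne0$ lies in $\CC_I$. There $\la\lambda\ra\asymp2^{n^*}$, and $1+\alpha(\lambda)\asymp2^{\#\{l\ge1:\ \alpha\not\perp F^l\}}$ for $\alpha\in R_+$. Hence on this set
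\begin{equation}\label{layer}
m_y(\lambda)\asymp2^{K_y},\qquad K_y=\sum_{l=1}^{n^*}\kappa_y(F^l).
\end{equation}
Write $\Phi$ as the sum of the $\Phi^{I,y}$ over representatives of the $W_I$-orbits in $Y$. We have $\la z-y,\lambda\ra=\sum_j\lambda_j\la z-y,\omega_j\ra$. Integrating by parts in the variables $\lambda_j$, $j\notin I$, and using Lemma \ref{lsymb}, we get for every $N$
\begin{equation}\label{point}
|h_{n,s}(z)|\lesssim\sum_{y\in Y}2^{sn^*-K_y}\prod_{j\notin I}\frac{2^{n_j}}{\big(1+2^{n_j}|\la z-y,\omega_j\ra|\big)^N}.
\end{equation}
Take $N=2$ and use $\la z,\omega_j\ra$ as coordinates. The $j$-th factor has $L^p$ norm $O(2^{n_j(1-1/p)})$, and the weight $\la z\ra^{-d-1}$ takes care of the coordinates with $j\in I$. Since $\sum_jn_j=\sum_{l\ge1}\dim F^l$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thsob}]
Put $\nu_y=(1-\Delta)^{s/2}\mu_y$. The kernel of $(1-\Delta)^{s/2}$ is smooth and exponentially decreasing away from the origin. So $\nu_y$ is smooth and exponentially decreasing outside a ball, and only local regularity is in question.

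Assume \eqref{cond}. Splitting the Fourier inversion integral into chambers and using $E(x,ig^{-1}\lambda)=\Phi_{gx}(\lambda)$, we have
\begin{equation}\label{series}
\nu_x(z)=\sum_{g\in W}\sum_n\big(h_{n,s}(gz)\big)_{gx}
\end{equation}
in the sense of distributions. Since $\kappa_{gx}(F)=\kappa_x(g^{-1}F)$, and only finitely many subspaces occur as $F^l$, all exponents in Lemma \ref{lbox} are at most $-\epsilon$ for some $\epsilon>0$. As $\sum_n2^{-\epsilon n^*}<\infty$, the series \eqref{series} converges in $L^p$ on every ball. For $p=\infty$ its sum is continuous.

Conversely, suppose that $\nu_x\in L^p$, or that $p=\infty$ and $\nu_x$ is continuous. As $\nu_{gx}$ is the image of $\nu_x$ under $g$, the vector $\nu=(\nu_y)_{y\in Y}$ has the same property. In particular it is integrable.

Replacing $F$ by $(R\cap F^\perp)^\perp$ preserves $\kappa_x(F)$ and does not decrease $\dim F$. Every intersection of root hyperplanes is $W$-conjugate to some $F_I$. It therefore suffices to prove that for each $I\ne[d]$
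\begin{equation}\label{goal}
s+(1-1/p)\,r<\kappa,\qquad\text{where }r=\dim F_I,\quad\kappa=\min_{y\in Y}\kappa_y(F_I).
\end{equation}
Take $n_j=0$ for $j\in I$ and $n_j=l$ for $j\notin I$, and let $l\to\infty$. By Fubini's theorem, \eqref{lower} and \eqref{layer},
\begin{equation}\label{pair}
\int_V\la\nu,h_{n,-s}\ra\,dz=(2\pi)^{-d}\int_\CC\chi_n|\Phi|^2\,d\lambda\gtrsim2^{l(r-2\kappa)}.
\end{equation}
Given $\epsilon>0$, there is a vector function $\varphi$ with Fourier transform in $C_c^\infty$ such that $\|\la z\ra^{d+1}(\nu-\varphi)\|_p<\epsilon$. Indeed, $\nu$ can be approximated in this norm by Schwartz functions (for $p=\infty$ by continuity), and such $\varphi$ are dense in the Schwartz space. For large $l$ the function $\varphi$ is orthogonal to $h_{n,-s}$. By H\"older's inequality and Lemma \ref{lbox} with the conjugate exponent, the left side of \eqref{pair} is then $O(\epsilon\,2^{l(-s+r/p-\kappa)})$. Since $\epsilon$ is arbitrary, $r-2\kappa<-s+r/p-\kappa$, which is \eqref{goal}.
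\end{proof}

\begin{proof}[Proof of Theorem \ref{thac}]
For the first part, discard the roots with $k_\alpha=0$. The space $V_x$ is invariant under every $\sigma_\alpha$. Indeed, if $\alpha(x)\ne0$ then $\alpha\in V_x$, and otherwise $\sigma_\alpha$ permutes the roots not orthogonal to $x$. Hence each root lies in $V_x$ or in $V_x^\perp$, and those in $V_x^\perp$ are orthogonal to $x$. Denote the components in $V_x$ and $V_x^\perp$ by one and two primes. Uniqueness in \eqref{dunkl} gives
\begin{equation}\label{factor}
E(x,\lambda)=E(x',\lambda')\,e^{\la x'',\lambda''\ra},
\end{equation}
where the kernel on the right belongs to $R\cap V_x$. Thus $\mu_x$ is the translate of $\mu_{x'}$ by $x''$, and we may assume $V_x=V\ne\{0\}$. Then $\kappa_x(F)>0$ for all $F\ne\{0\}$, and Theorem \ref{thsob} with $s=0$, $p=1$ shows that $\mu_x$ is absolutely continuous.

Each derivative in $z$ multiplies the right side of \eqref{point} by $O(2^{n^*})$, and $N$ is arbitrary. So \eqref{series} converges with all derivatives, locally uniformly outside the hyperplanes $\la gz-y,\omega_j\ra=0$, where $g\in W$, $y\in Y$, $j\in[d]$.

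For the second part, let $W$ be irreducible and $\gamma>0$. Then the roots with $k_\alpha>0$ span $V$, and the invariant quadratic form $\sum_{\alpha\in R_+}k_\alpha\alpha(\xi)^2$ equals $(2\gamma/d)|\xi|^2$. Summing over an orthonormal basis of $F$ we get, for regular $x$,
$$
\frac{\gamma}{d}\,\dim F\le\kappa_x(F),
$$
with equality for $F=V$. So for $s=0$ condition \eqref{cond} is equivalent to $\gamma>d(1-1/p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thv}]
The case $\gamma=0$ is trivial. Otherwise, discard the roots with $k_\alpha=0$ and split off the orthogonal complement of the remaining ones as in \eqref{factor}. This changes neither the expression in \eqref{vg} nor its asserted limit. So we may assume that all $k_\alpha>0$ and $R$ spans $V$.

As $x$ is regular, $\delta_{\emptyset,y}=\sqrt w$ for all $y\in Y$. Summing \eqref{jost} over $Y$ and taking the $y$-th component gives
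$$
\sqrt{w(\lambda)}\;e^{-i\la y,\lambda\ra}E(y,i\lambda)=b_y+O\big(1/a_\emptyset(\lambda)\big).
$$
Thus the limit exists, and $v_g=\sqrt{w(x)}\,b_y$ for $y\in Y\cap g\CC$. For $g=e$, formula \eqref{phase} and the value of $v_e$ from \cite{rdj} show that $\sqrt{w(x)}\,b=c_k/c_0$. Substituting this back into \eqref{phase} gives all the $v_g$.
\end{proof}

\end{document}
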